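\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\numberwithin{equation}{section}

\title{Rare kaon decays and leptoquarks with arbitrary flavour couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exchange of a leptoquark generates an amplitude of rank one in lepton-flavour
space. From this property we obtain the exact tree-level range of the two
$K\to\pi\nu\bar\nu$ rates, for any number of leptoquarks with arbitrary complex
couplings. Three leptoquarks are needed to reach the Grossman--Nir limit,
currently $5.2\times10^{-10}$. With only one, the 2026 NA62 measurement implies
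$\Br(K_L\to\pi^0\nu\bar\nu)<3.0\times10^{-10}$, and kaon mixing lowers this to
$2.0\times10^{-10}$ for scalar masses above 30~TeV. We also determine the exact
region of electron and muon couplings that is compatible with the limits on
lepton-flavour-violating $K_L$ decays.
\end{abstract}

\section{Introduction}

The decays $K\to\pi\nu\bar\nu$ are predicted with high accuracy in the Standard
Model (SM), and one of them has now been measured with a 20\% error. The NA62
\cite{NA62} and KOTO \cite{KOTO} experiments find
\begin{equation}\label{eq:data}
\begin{aligned}
B_+&\equiv\Br(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11},\\
B_L&\equiv\Br(K_L\to\pi^0\nu\bar\nu)<2.2\times10^{-9}\quad(90\%~\mathrm{CL}),
\end{aligned}
\end{equation}
to be compared with $B_+^{\SM}=(8.65\pm0.42)\times10^{-11}$ and
$B_L^{\SM}=(3.05\pm0.17)\times10^{-11}$ \cite{BBLS}. In the Gaussian
approximation, the first result gives the one-sided 90\% CL limit
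$B_+<12.0\times10^{-11}$, which we use throughout. The strongest general
restriction on the neutral mode is then the Grossman--Nir (GN) bound \cite{GN},
$B_L\le 4.33\,B_+<5.2\times10^{-10}$.

Scalar leptoquarks (LQs) contribute to rare kaon decays at tree level. Their
couplings were constrained mode by mode in Refs.~\cite{MP,Pich}, with separate
limits for the terms that conserve and violate lepton flavour. If the new
interaction involves only $\nu_\tau$, the other two neutrinos keep their SM
rates \cite{BBIM}. A scan of this situation in an $S_1+S_3$ model stays below
the GN line, a fact attributed there to the constraints on the electron and muon
couplings \cite{MTV}. The rates with lepton-flavour violation (LFV) are also
known \cite{GN,HVW}. As far as we know, the range that they can cover when all
LQ couplings are present simultaneously has not been determined.

We solve this problem in Section~\ref{sec:rates}. The resulting inequality is
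stronger than the GN bound for one or two LQs, is optimal, and needs no flavour
assumption. Section~\ref{sec:eps} adds the information from kaon mixing, and
Section~\ref{sec:couplings} gives joint constraints on the couplings. These
results improve the LQ analysis of Ref.~\cite{Pich}; the SM predictions reviewed
there, including $\varepsilon'/\varepsilon$, are not addressed.

Three scalar multiplets, $S_1$, $S_3$ and $\tilde R_2$, mediate
$s\to d\nu\bar\nu$. Only the vector quark current has a $K\to\pi$ matrix
element, so the relevant effective Lagrangian is
\begin{equation}\label{eq:Leff}
\mathcal L_{\rm eff}=\frac{x_0}{4~\TeV^2}\sum_{m,n}A_{mn}\,
(\bar s\gamma^\mu d)(\bar\nu_{mL}\gamma_\mu\nu_{nL})+\mathrm{h.c.},
\qquad A=D+\sum_{j=1}^{N}C_j\,,
\end{equation}
where $m,n=e,\mu,\tau$, $N$ is the number of LQ multiplets, and
\begin{equation}
x_0=\frac{2\sqrt2\,G_F\,\alpha\,\lambda^5}{\pi\sin^2\theta_W}\,\TeV^2
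=2.05\times10^{-4},\qquad \lambda=|V_{us}|=0.225 .
\end{equation}
A multiplet with mass $M$ and Yukawa couplings $y^{im}$, with $i=1,2$ for
$d,s$, contributes \cite{MP}
\begin{equation}\label{eq:C}
C_{mn}=\frac1{x_0}\left(\frac{1~\TeV}{M}\right)^2\times
\begin{cases}
\phantom{-}(y^{2m})^*\,y^{1n} & (S_1,\ S_3),\\
-(y^{1m})^*\,y^{2n} & (\tilde R_2).
\end{cases}
\end{equation}
Thus $C_j=u_jv_j^\dagger$, with $u_j$ and $v_j$ arbitrary vectors in
$\mathbb C^3$. This factorization is familiar from $B$ physics, where it has
been used in quark-flavour space \cite{ROFV} and to relate LFV to lepton
non-universality \cite{VH,CMSU}.

The SM term is diagonal. In the standard CKM phase convention,
\begin{equation}\label{eq:D}
D=\mathrm{diag}(a,a,a_\tau)+ib\,\mathbf 1,\qquad a_\tau=a-\delta,\qquad
0<a_\tau<a .
\end{equation}
Its entries are $D_\ell=-(V_{cs}^*V_{cd}X_c^\ell+V_{ts}^*V_{td}X_t)/\lambda^5$,
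where $X_c^\ell$ and $X_t$ are the charm and top loop functions, and we drop the
tiny imaginary part of the charm term. The $\tau$ mass in the charm box,
$X_c^e-X_c^\tau\approx3.4\times10^{-4}$ \cite{BB}, gives $\delta=0.13$. The SM
rates quoted above then correspond to $a=1.283$, $a_\tau=1.153$ and $b=-0.370$.

All our statements refer to this framework: tree-level exchange of unmixed LQ
multiplets, three light neutrinos, and $K_L$ identified with the CP-odd state
$K_2^0$.

\section{The $\bm{K\to\pi\nu\bar\nu}$ rates}\label{sec:rates}

Any matrix can be written as $A=A'+iA''$, with the Hermitian components
\begin{equation}
A'=\frac{A+A^\dagger}{2},\qquad A''=\frac{A-A^\dagger}{2i}.
\end{equation}
The norm $\|A\|^2=\Tr(A^\dagger A)$ satisfies $\|A\|^2=\cR+\cI$, where
$\cR\equiv\|A'\|^2$ and $\cI\equiv\|A''\|^2$.

The $K^+$ amplitude into $\nu_m\bar\nu_n$ is proportional to $A_{mn}$. The
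neutral decay also receives the Hermitian-conjugate term of
Eq.~\eqref{eq:Leff}. The CP symmetry of QCD gives
$\langle\pi^0|\bar d\gamma^\mu s|K_2^0\rangle
=-\langle\pi^0|\bar s\gamma^\mu d|K_2^0\rangle$, so its amplitude is
proportional to $A''_{mn}$. Summing over the unobserved flavours, one recovers
the known expressions \cite{GN,HVW}
\begin{equation}\label{eq:rates}
B_+=\frac{\kappa_+}{3}\,(\cR+\cI),\qquad B_L=\frac{\kappa_L}{3}\,\cI ,
\end{equation}
with $\kappa_+=5.157\times10^{-11}$, which includes the electromagnetic
correction, and $\kappa_L=2.231\times10^{-10}$ \cite{MS}. The spectra have the
SM shape, so the results \eqref{eq:data} apply without acceptance corrections.
The GN bound is the inequality $\cR\ge0$.

The complete restriction imposed by LQ exchange is the following. \emph{With $N$
leptoquarks, a pair of rates can be obtained if and only if}
\begin{equation}\label{eq:region}
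\begin{array}{lll}
N=1:\quad&\cR\ge a^2+a_\tau^2,\quad&\cI\ge2b^2;\\[2pt]
N=2:&\cR\ge a_\tau^2,&\cI\ge b^2;\\[2pt]
N\ge3:&\cR\ge0,&\cI\ge0 .
\end{array}
\end{equation}

To prove necessity, let $N\le2$ and choose a subspace $V\subset\mathbb C^3$ of
dimension $3-N$ that is orthogonal to all the $v_j$. Every $\psi\in V$ obeys
$C_j\psi=0$, and therefore $\psi^\dagger A\psi=\psi^\dagger D\psi$. The real and
imaginary parts of this equality are
\begin{equation}
\psi^\dagger A'\psi=\psi^\dagger D'\psi,\qquad
\psi^\dagger A''\psi=b\,\psi^\dagger\psi .
\end{equation}
Take an orthonormal basis $\psi_i$ of $V$ that diagonalizes the quadratic form
$\psi^\dagger D'\psi$, with eigenvalues $\mu_i$ in increasing order. The squared
norm of a matrix is the sum of the squared moduli of its entries in any
orthonormal basis. Keeping only the diagonal entries that belong to $V$,
\begin{equation}
\cR\ge\sum_{i=1}^{3-N}\mu_i^2,\qquad \cI\ge(3-N)\,b^2 .
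\end{equation}
By Cauchy's interlacing theorem \cite{HJ}, $\mu_i$ is at least as large as the
$i$-th smallest eigenvalue of $D'$. Hence $\mu_1\ge a_\tau>0$ and, for $N=1$,
$\mu_2\ge a$. This gives the inequalities \eqref{eq:region}.

For sufficiency, let $E_{mn}$ be the matrix whose only non-zero entry is a 1 in
position $mn$. A single LQ with $C=zE_{ee}$ gives
\begin{equation}\label{eq:single}
\cR=a^2+a_\tau^2+(a+\re z)^2,\qquad \cI=2b^2+(b+\im z)^2 ,
\end{equation}
which covers the first region as $z$ runs over the complex plane. Adding
$C_2=-D_\mu E_{\mu\mu}$ covers the second one. Adding also
$C_3=-D_\tau E_{\tau\tau}$ covers the third, and the proof is complete.

In terms of branching ratios, the GN bound is replaced by
\begin{equation}\label{eq:main}
\frac{3-N}{3}\,B_L^{\SM}\;\le\;B_L\;\le\;4.33\,\bigl(B_+-F_N\bigr)
\qquad(N=1,2),
\end{equation}
where $4.33=\kappa_L/\kappa_+$ and
\begin{equation}
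F_1=\frac{\kappa_+}{3}\,(a^2+a_\tau^2)=5.1\times10^{-11},\qquad
F_2=\frac{\kappa_+}{3}\,a_\tau^2=2.3\times10^{-11}.
\end{equation}
Even if a LQ couples to all three flavours, two orthogonal combinations of
neutrinos retain their SM diagonal amplitudes. For this reason, LFV cannot
enlarge the region covered by Eq.~\eqref{eq:single}. In particular, one LQ
always gives $B_+\ge5.6\times10^{-11}$ and $B_L\ge2.0\times10^{-11}$, for
central SM inputs. The upper limits are collected in Table~\ref{tab:limits}.

\begin{table}[t]\centering
\begin{tabular}{lcc}\hline
Scenario & $B_L$ & $B_L/B_L^{\SM}$\\
 & ($B_+<12.0\times10^{-11}$) & ($B_+=B_+^{\SM}$)\\ \hline
$N\ge3$ (GN bound) & $5.2\times10^{-10}$ & 12.3\\
$N=2$ & $4.2\times10^{-10}$ & 9.0\\
$N=1$ & $3.0\times10^{-10}$ & 5.0\\
$N=1$, $\sqrt{k}\,M\ge30$ TeV & $2.0\times10^{-10}$ & 3.3\\
$N=1$, no contribution to $\varepsilon$ & $1.8\times10^{-10}$ & 3.1\\ \hline
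\end{tabular}
\caption{Upper limits on $K_L\to\pi^0\nu\bar\nu$ for arbitrary LQ couplings. The
first three rows follow from Eq.~\eqref{eq:region} and are optimal. The last two
follow from Eq.~\eqref{eq:massbound}, with $k=1,2,5$ for $S_1,\tilde R_2,S_3$.
Central SM inputs are used; lowering $B_+^{\SM}$ by $1\sigma$ raises the limits
on $B_L$ by at most $0.2\times10^{-10}$.}
\label{tab:limits}
\end{table}

The argument uses only the rank of $C_j$, so it also holds for the tree-level
exchange of vector LQs, whose coefficients factorize in the same way \cite{HVW}.
It is stable under small corrections: a shift $\delta A$, from loops for
instance, changes $\sqrt{\cR}$ and $\sqrt{\cI}$ by at most $\|\delta A\|$.
Indirect CP violation changes $\sqrt{\cI}$ by an amount of order
$|\varepsilon|\sqrt{\cR}<6\times10^{-3}$, which affects the upper limits by
about 1\% or less.

\section{The CP-violating parameter $\bm\varepsilon$}\label{sec:eps}

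For lepton-universal new physics with a single quark chirality, the absence of a
contribution to $\varepsilon$ confines $(B_+,B_L)$ to two straight branches
\cite{Blanke}. A SM-like $K^+$ rate then forbids a significant enhancement of
the neutral mode, unless both chiralities are present \cite{BBLS}. We derive
here what replaces this correlation for one scalar LQ with general couplings.

The two internal lepton lines of the $\Delta S=2$ box are summed independently
over flavour. The box therefore depends only on $T\equiv\Tr C=T'+iT''$. For a
degenerate multiplet \cite{MTV,BoBu,CJL},
\begin{equation}
\mathcal H_{\rm eff}^{\Delta S=2}=C_K\,(\bar s\gamma^\mu Pd)^2+\mathrm{h.c.},
\qquad C_K=\frac{k\,x_0^2\,M^2}{128\pi^2~\TeV^4}\;T^2 ,
\end{equation}
where $P$ is the appropriate chirality projector and $k=1,2,5$ for $S_1$,
$\tilde R_2$, $S_3$. We assume no other new contribution to $\varepsilon$ and
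take the conservative 95\% range
$|\im C_K|<4.4\times10^{-15}~\mathrm{GeV}^{-2}$ \cite{UTfit}. It requires
\begin{equation}\label{eq:sigma}
|T'\,T''|\le\sigma\equiv\frac{66}{k}\left(\frac{1~\TeV}{M}\right)^2 .
\end{equation}
The limit $B_L=3.0\times10^{-10}$ is reached in Eq.~\eqref{eq:single} with
$z=-1.28-1.56\,i$, which satisfies this condition for $\sqrt k\,M<5.7$~TeV.

Let $\Delta\cR$ and $\Delta\cI$ be the deviations from the SM values, and define
\begin{equation}\label{eq:s}
s\equiv\Delta\cR+\Delta\cI=\frac{3}{\kappa_+}\,(B_+-B_+^{\SM}),\qquad
\rho\equiv\frac{a_\tau}{a}=0.90 .
\end{equation}
The NA62 limit corresponds to $s\le\bar s=1.95$. \emph{For one scalar LQ obeying
Eq.~\eqref{eq:sigma}, and for every $\theta>0$,}
\begin{equation}\label{eq:massbound}
\frac{3}{\kappa_L}\,(B_L-B_L^{\SM})\le\max\left\{
s+\frac{\delta^2}{2}+(a+a_\tau)\,\frac{\sigma}{\theta}\,,\;\;
\frac{s+a^2+\rho\,\theta\,(\theta+2|b|)}{1+\rho}\right\}.
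\end{equation}

The derivation starts from the spectrum of $C'$. The form $\psi^\dagger C'\psi$
vanishes on the two-dimensional space $V$, which intersects every other
two-dimensional subspace of $\mathbb C^3$ non-trivially. Thus $C'$ cannot have
two positive or two negative eigenvalues. Its spectrum is $\{p,0,-q\}$, with
$p,q\ge0$ and $p-q=T'$. A matrix $C=uv^\dagger$ also satisfies $\Tr C^2=T^2$,
whose real part is $\|C'\|^2-\|C''\|^2=T'^2-T''^2$. Consequently,
\begin{equation}
\|C'\|^2=p^2+q^2,\qquad \|C''\|^2=T''^2+2pq .
\end{equation}
Using $D'=a\mathbf 1-\delta E_{\tau\tau}$, $D''=b\mathbf 1$ and
$C'_{\tau\tau}\le p$, we get
\begin{align}
\Delta\cI&=2b\,T''+T''^2+2pq,\label{eq:dI}\\
\Delta\cR&=p^2+q^2+2a\,(p-q)-2\delta\,C'_{\tau\tau}
\;\ge\;p^2+q^2+2a_\tau p-2aq\;\equiv\;G .\label{eq:dR}
\end{align}
The two rates and the mixing amplitude thus depend on the Yukawa matrix only
through the four real numbers $p$, $q$, $T''$ and $C'_{\tau\tau}$.

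The function $G$ can be rearranged in two ways:
\begin{align}
G&=\left(p-\tfrac\delta2\right)^2+\left(q-\tfrac\delta2\right)^2
-\tfrac{\delta^2}{2}+(a+a_\tau)\,T',\\
G&=(q-a-\rho p)^2+(1-\rho^2)\,p^2-a^2+2\rho\,pq .
\end{align}
We drop the first two terms in each line, which are non-negative, substitute
$\Delta\cR=s-\Delta\cI$, and eliminate $pq$ with Eq.~\eqref{eq:dI}. This gives
\begin{align}
\Delta\cI&\le s+\tfrac{\delta^2}{2}+(a+a_\tau)\,|T'|,\label{eq:b1}\\
(1+\rho)\,\Delta\cI&\le s+a^2+\rho\,|T''|\,\bigl(|T''|+2|b|\bigr).\label{eq:b2}
\end{align}
If $|T''|\le\theta$, Eq.~\eqref{eq:b2} yields the second entry of
Eq.~\eqref{eq:massbound}. Otherwise $|T'|\le\sigma/\theta$, and
Eq.~\eqref{eq:b1} yields the first. This proves the bound.

For $\sqrt k\,M\ge30$~TeV one has $\sigma<0.074$. The choice $\theta=0.6$ at
$s=\bar s$ gives $\Delta\cI<2.28$, while $\theta=0.2$ at $s=0$ gives
$\Delta\cI<0.96$. With $\cI^{\SM}=3b^2=0.410$, these are the numbers in the
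fourth row of Table~\ref{tab:limits}. They are valid limits, but we do not claim
that they are optimal.

If the LQ does not contribute to $\varepsilon$, we can set $\sigma=0$ and let
$\theta\to0$:
\begin{equation}\label{eq:neutral}
\Delta\cI\le\max\left\{s+\frac{\delta^2}{2}\,,\;\frac{s+a^2}{1+\rho}\right\}.
\end{equation}
The first entry is the larger one at $s=\bar s$, and it is attained. To see
this, take $C=iT''E_{ee}+\delta E_{e\mu}$, which has $p=q=\delta/2$, and rotate
it unitarily so that the eigenvector of $C'$ with eigenvalue $p$ is $\nu_\tau$.
Then $\Delta\cR=-\delta^2/2$, and $T''$ can be adjusted to give $s=\bar s$. Up
to the small term $\delta^2/2$, this is the upper branch of
Refs.~\cite{Blanke,BBLS}. The limit that it provides at the present NA62
endpoint therefore holds for one LQ with any flavour structure.

The situation is different when $B_+$ is close to its SM value, where the second
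entry dominates. Consider the real rank-one matrix
\begin{equation}
C=a\,(E_{e\tau}-E_{ee}).
\end{equation}
It has $\im C_K=0$, $s=0$ and $\Delta\cI=a^2/2$. \emph{A single $S_1$ with
purely left-handed couplings can thus give $B_L=3.0\,B_L^{\SM}$, leaving both
$B_+$ and $\varepsilon$ unchanged.} The excess comes from the CP-conserving
decays into different neutrino flavours identified in Ref.~\cite{GN}.
Eq.~\eqref{eq:neutral} shows that no choice of couplings can exceed a factor of
about 3.1 under the same conditions.

\section{Constraints on the leptoquark couplings}\label{sec:couplings}

\subsection{$\bm{K_L\to e^\pm\mu^\mp}$ and $\bm{K_L\to\pi^0e^\pm\mu^\mp}$}

Each of the multiplets $R_2$, $\tilde R_2$, $\tilde S_1$ and $S_3$ generates one
charged-lepton operator \cite{MP},
\begin{equation}
\mathcal L_{\rm eff}=\frac{1}{2~\TeV^2}\sum_{m,n}Z_{mn}\,
(\bar s\gamma^\mu Pd)(\bar\ell_m\gamma_\mu \tilde P\ell_n)+\mathrm{h.c.},
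\end{equation}
with fixed chirality projectors $P$ and $\tilde P$. The matrix $Z$ is
$\pm(1~\TeV/M)^2$ times a product of two Yukawa couplings, as in
Eq.~\eqref{eq:C}, with an additional factor of 2 for $S_3$. Up to conventions,
$x_e\equiv Z_{ee}$ and $x_\mu\equiv Z_{\mu\mu}$ are the parameters that were
bounded separately in Refs.~\cite{MP,Pich}.

The two quark currents add in the $K_2^0\to$ vacuum matrix element and subtract
in the $K_2^0\to\pi^0$ one. Neglecting $m_e$, and relating the second matrix
element to $K_{\mu3}$ decay through isospin, the rates summed over charges are
\begin{align}
\Br(K_L\to e^\pm\mu^\mp)&=\frac{\tau_{K_L}f_K^2m_\mu^2m_K}{64\pi~\TeV^4}
\left(1-\frac{m_\mu^2}{m_K^2}\right)^{2}|Z'_{e\mu}|^2
=4.7\times10^{-2}\,|Z'_{e\mu}|^2,\\
\Br(K_L\to\pi^0e^\pm\mu^\mp)&=
\frac{\Br(K_L\to\pi^\pm\mu^\mp\nu)}{16\,G_F^2\lambda^2~\TeV^4}\,|Z''_{e\mu}|^2
=2.5\times10^{-3}\,|Z''_{e\mu}|^2,
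\end{align}
for $f_K=155.7$~MeV and $\Br(K_L\to\pi^\pm\mu^\mp\nu)=0.270$. The respective
90\% CL limits, $4.7\times10^{-12}$ \cite{E871} and $7.6\times10^{-11}$
\cite{KTeV}, give $|Z'_{e\mu}|<1.0\times10^{-5}$ and
$|Z''_{e\mu}|<1.8\times10^{-4}$. Ref.~\cite{Pich} quotes the equivalent of
$0.95\times10^{-5}$ and $1.45\times10^{-4}$; we keep our weaker values.

These two searches also restrict the flavour-conserving couplings. \emph{A pair
$(x_e,x_\mu)$ can be generated by one LQ, respecting both limits, if and only
if}
\begin{equation}\label{eq:sqrt}
\bigl|\re\sqrt{x_ex_\mu}\,\bigr|<1.0\times10^{-5},\qquad
\bigl|\im\sqrt{x_ex_\mu}\,\bigr|<1.8\times10^{-4}.
\end{equation}
Indeed, factorization implies $Z_{e\mu}Z_{\mu e}=x_ex_\mu$, so that
\begin{equation}
\frac14\,\bigl|Z_{e\mu}\pm Z_{\mu e}^*\bigr|^2
=\frac14\,\bigl(|Z_{e\mu}|-|Z_{\mu e}|\bigr)^2
+\frac{|x_ex_\mu|\pm\re(x_ex_\mu)}{2}.
\end{equation}
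With the upper sign, the left-hand side is $|Z'_{e\mu}|^2$ and the last term is
$(\re\sqrt{x_ex_\mu})^2$. With the lower sign, they are $|Z''_{e\mu}|^2$ and
$(\im\sqrt{x_ex_\mu})^2$. This proves necessity. Conversely, the choice
$Z_{e\mu}=Z_{\mu e}=\sqrt{x_ex_\mu}$, with vanishing $\tau$ entries, has rank at
most one and makes the first term on the right-hand side vanish.

Since $|\re x_e\,\re x_\mu+\im x_e\,\im x_\mu|\le|x_ex_\mu|$, it follows that
\begin{equation}\label{eq:products}
\begin{aligned}
-3.2\times10^{-8}&<\re x_e\;\re x_\mu<1.0\times10^{-10},\\
-1.0\times10^{-10}&<\im x_e\;\im x_\mu<3.2\times10^{-8}.
\end{aligned}
\end{equation}
For comparison, the separate limits on real couplings from $K_L\to e^+e^-$ and
$K_L\to\mu^+\mu^-$ are $|x_e|<1.9\times10^{-3}$ and $|x_\mu|<4.7\times10^{-5}$
\cite{LNV}, which allow a product of $9\times10^{-8}$. Eq.~\eqref{eq:products}
is about 900 times stronger for equal signs, and about 3 times stronger for
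opposite signs. For $x_e=x_\mu$ one obtains $|\re x_\mu|<1.0\times10^{-5}$. This
improves on $K_L\to\mu^+\mu^-$ by almost a factor of five, and it is free from
the two-photon uncertainty of that decay. Other processes, such as $\mu\to e$
conversion in nuclei, involve different products of couplings and can reduce the
region further.

\subsection{$\bm{K\to\pi\nu\bar\nu}$}

For one LQ, Eq.~\eqref{eq:s} reads $s=2\,\re\Tr(D^\dagger C)+\|C\|^2$. At fixed
diagonal entries $z_\ell=u_\ell v_\ell^*$, the Cauchy--Schwarz inequality gives
$\|C\|=\|u\|\,\|v\|\ge\sum_\ell|z_\ell|$, with equality for
$|u_\ell|=|v_\ell|$. The diagonal couplings allowed by the NA62 upper limit,
with no assumption on the off-diagonal ones, are therefore exactly those
satisfying
\begin{equation}
2\,\re\sum_\ell D_\ell^*z_\ell+\Bigl(\sum_\ell|z_\ell|\Bigr)^2\le\bar s .
\end{equation}
Moreover, $|\Tr(D^\dagger C)|=|v^\dagger D^\dagger u|\le|D_e|\,\|C\|$, which
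implies $\|C\|\le|D_e|+\sqrt{|D_e|^2+\bar s}=3.27$. All nine products of
couplings are then bounded at once:
\begin{equation}
\left(\frac{1~\TeV}{M}\right)^2
\Bigl[\sum_{m,n}\bigl|y^{1m}y^{2n}\bigr|^2\Bigr]^{1/2}<6.7\times10^{-4}.
\end{equation}
The limit is attained when $C$ is a negative multiple of $D_eE_{ee}$.

Since $D''$ is proportional to the identity,
$\sum_{m\ne n}|C''_{mn}|^2\le\cI$ in any neutrino basis. Eq.~\eqref{eq:main}
gives $\cI\le4.0$, and hence
\begin{equation}\label{eq:offdiag}
\left(\frac{1~\TeV}{M}\right)^2
\Bigl[\sum_{m\ne n}\bigl|y^{1m}(y^{2n})^*-y^{2m}(y^{1n})^*\bigr|^2\Bigr]^{1/2}
\le2x_0\sqrt{\cI}\le8.2\times10^{-4}.
\end{equation}
The direct KOTO limit in Eq.~\eqref{eq:data} only gives $2.2\times10^{-3}$.

For this combination, Ref.~\cite{Pich} quotes $1.1\times10^{-3}$ from the older
limit $B_L<3.0\times10^{-9}$, whereas Eq.~\eqref{eq:rates} gives
$2.6\times10^{-3}$. It is also suggested there that LFV couplings could produce
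$B_L\sim2\times10^{-9}$, above the GN bound. This is not possible, because that
bound remains valid with LFV, as already noted in Ref.~\cite{GN}.
Eq.~\eqref{eq:main} shows that one or two LQs cannot even reach it. With the
present NA62 result, a KOTO or KOTO~II signal established above
$3.0\times10^{-10}$ could not be explained by the tree-level exchange of any
single LQ, whatever its mass and flavour structure. A signal above
$4.2\times10^{-10}$ could not be explained by any pair of them.

\begin{thebibliography}{99}
\bibitem{NA62} NA62 Collaboration, \emph{Measurement of the branching ratio of
the $K^+\to\pi^+\nu\bar\nu$ decay}, arXiv:2607.16413.
\bibitem{KOTO} KOTO Collaboration, Phys. Rev. Lett. 134 (2025) 081802.
\bibitem{BBLS} M. Blanke, A.J. Buras, C. Lazzeroni and J.C. Swallow,
arXiv:2607.19055.
\bibitem{GN} Y. Grossman and Y. Nir, Phys. Lett. B 398 (1997) 163
[hep-ph/9701313].
\bibitem{MP} R. Mandal and A. Pich, \emph{Constraints on scalar leptoquarks from
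lepton and kaon physics}, arXiv:1908.11155.
\bibitem{Pich} A. Pich, \emph{Rare kaon decays and CP violation},
arXiv:2001.11350.
\bibitem{BBIM} M. Bordone, D. Buttazzo, G. Isidori and J. Monnard,
arXiv:1705.10729.
\bibitem{MTV} D. Marzocca, S. Trifinopoulos and E. Venturini, arXiv:2106.15630.
\bibitem{HVW} X.-G. He, G. Valencia and K. Wong, arXiv:1804.07449.
\bibitem{ROFV} V. Gherardi, D. Marzocca, M. Nardecchia and A. Romanino,
arXiv:1903.10954.
\bibitem{VH} I. de Medeiros Varzielas and G. Hiller, arXiv:1503.01084.
\bibitem{CMSU} A. Crivellin, D. M\"uller, A. Signer and Y. Ulrich,
arXiv:1706.08511.
\bibitem{BB} G. Buchalla and A.J. Buras, Nucl. Phys. B 412 (1994) 106;
Nucl. Phys. B 548 (1999) 309.
\bibitem{MS} F. Mescia and C. Smith, Phys. Rev. D 76 (2007) 034017.
\bibitem{HJ} R.A. Horn and C.R. Johnson, \emph{Matrix Analysis}, 2nd ed.,
Cambridge University Press (2013), Section 4.3.
\bibitem{Blanke} M. Blanke, arXiv:0904.2528.
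\bibitem{BoBu} C. Bobeth and A.J. Buras, arXiv:1712.01295.
\bibitem{CJL} \emph{Combined explanations of $B$-physics anomalies,
$(g-2)_{e,\mu}$ and neutrino masses by scalar leptoquarks}, arXiv:2205.15794.
\bibitem{UTfit} UTfit Collaboration, arXiv:0707.0636.
\bibitem{E871} BNL E871 Collaboration, Phys. Rev. Lett. 81 (1998) 5734.
\bibitem{KTeV} KTeV Collaboration, Phys. Rev. Lett. 100 (2008) 131803.
\bibitem{LNV} \emph{Lepton number violation at the LHC in radiative neutrino
mass models with leptoquarks}, arXiv:2512.22756, Table 1.
\end{thebibliography}

\end{document}
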